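\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\X}{\mathbf{X}_n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GT}{\mathrm{GT}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp minimax estimation of high-order missing masses,\\ and a phase transition for the Good--Turing estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ independent draws from an unknown discrete distribution $P$, and let $\theta_r$ be the sum of the $r$-th powers of the probabilities of the symbols that were not drawn. Favaro and Naulet studied the estimation of $\theta_r$ under relative loss, over classes of power laws with tail index $\alpha$ and second-order index $\beta$. They identified the minimax rate $n^{-\alpha/2}$ when $\beta<\alpha/2$, under restrictions on the constants of the class. We find the exact limit of their minimax risk, for every fixed $r$ and all values of the parameters. The Good--Turing estimator is asymptotically minimax if $\beta<\alpha/2$, and it is not if $\beta\geq\alpha/2$. For the usual missing mass, the optimal asymptotic variance drops at $\beta=\alpha/2$ from
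\[
\frac{2-\alpha}{\alpha\Gamma(1-\alpha)}\qquad\text{to}\qquad\frac{2-\alpha-(1-\alpha)\zeta(2-\alpha)}{\alpha\Gamma(1-\alpha)},
\]
where $\zeta$ is the Riemann zeta function. An explicit estimator attains the smaller variance without knowing any parameter of the class. At $\beta=\alpha/2$ the limit is the value of a Gaussian minimax problem, and it lies strictly between the limits of the two other regimes. We also obtain exact local risks at every regularly varying $P$, and we show that sharp adaptation across the transition is impossible. All the results hold for the likelihood ratio $\theta_1/\theta_2$ of the rare-type match problem.
\end{abstract}

\section{Introduction}

The probability that the next observation shows a new symbol has been studied since the work of Good and Turing \cite{Good}. Let $\X=(X_1,\dots,X_n)$ be independent draws from $P=\sum_{j\geq1}p_j\delta_{s_j}$, on a countably infinite alphabet. Write $Y_{n,j}$ for the number of occurrences of $s_j$, and put $M_{n,k}=\sum_jI(Y_{n,j}=k)$ and $C_{n,k}=\sum_jI(Y_{n,j}\geq k)$. Favaro and Naulet \cite{FN} considered the $r$-order missing mass and its Good--Turing estimator,
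\[
\theta_r(P;\X)=\sum_{j\geq1}p_j^rI(Y_{n,j}=0),\qquad \hat\theta_r^{\GT}=M_{n,r}\Big/\binom nr,
\]
under the relative loss $\ell(\hat\theta,\theta)=|\hat\theta/\theta-1|$. The case $r=1$ is the missing mass, and $\theta_1/\theta_2$ measures the weight of a DNA match in forensic statistics.

Under this loss no estimator is consistent for all $P$ \cite{MO,FN}, whereas $\hat\theta_r^{\GT}$ is consistent when $\bar F_P(x)=\sum_jI(p_j>x)$ is regularly varying at zero with index $-\alpha$, $\alpha\in(0,1)$ \cite{OD,BBO,FN}. Lower bounds of order $n^{-\alpha/2}$ for $r=1$ were obtained in \cite{ABCF}. Uniform upper bounds need a quantitative tail condition. With $L_\alpha(P)=\lim_{x\to0}x^\alpha\bar F_P(x)$, the class used in \cite{FN} is
\[
\Sigma=\Sigma(\alpha,\beta,C,C')=\Big\{P:\ C\leq L_\alpha(P)<\infty,\ \ \Big|\frac{x^\alpha\bar F_P(x)}{L_\alpha(P)}-1\Big|\leq C'x^\beta\ \text{ for }0<x<1\Big\}.
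\]
The main result of that paper \cite[Theorem 4]{FN} has two parts. The loss of $\hat\theta_r^{\GT}$ is $O_P(n^{-\alpha/2})$ uniformly over $\Sigma$, with a constant that grows faster than $(4e)^r$. Conversely, if $\beta<\alpha/2$, $C$ is small and $C'$ is large, no estimator has a better rate, and the constant in this bound is linear in $r$. The restriction $\beta<\alpha/2$ comes from the Pitman--Yor prior used in the proof, under which $\bar F_P(x)$ fluctuates on the scale $x^{-\alpha/2}$. This leaves open the range $\beta\geq\alpha/2$, the dependence on $r$, and the question whether the Good--Turing estimator can be improved.

\subsection{Our contributions}

We answer the three questions by computing, for every $t>0$, the limit of
\[
\inf_{\hat\theta}\sup_{P\in\Sigma}\PP_P\Big(\sqrt{n^\alpha L_\alpha(P)}\,\ell(\hat\theta,\theta_r)>t\Big).
\]
For $\beta<\alpha/2$ it is a Gaussian tail probability with the variance $\sigma_+^2$ of the Good--Turing estimator. For $\beta>\alpha/2$ it is a Gaussian tail probability with a smaller variance $\sigma_-^2$, which we give in closed form and attain with an explicit estimator. The gain can be large: $\sigma_-^2/\sigma_+^2\approx0.13$ for $r=1$ and $\alpha=1/2$. For $\beta=\alpha/2$ we identify the limit with the value of a Gaussian problem, for which we have no closed form. Both $\sigma_+$ and $\sigma_-$ grow like $2^rr^{\alpha/2+1/4}$. Unlike the inequalities of \cite{FN}, our statements are limits as $n\to\infty$ with $r$ fixed.

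The lower bound with $\sigma_-$ needs no second-order condition and no prior on the masses. It holds at each regularly varying $P$, even for a statistician who knows all the $p_j$ but not which symbol carries which mass. This is the permutation oracle used for distribution estimation in \cite{OS,HNSW}. We evaluate its risk by exchanging the counts of two symbols, in the manner of Stein's exchangeable pairs \cite{Stein}, and then pass to a limit experiment in the sense of Le Cam; see \cite[Chapters 6--9]{vdV}.

Two other works are close to ours. Zhang \cite{Zhang} proved that the singleton count is efficient in a Poisson mixture model with independent intensities drawn from an unrestricted law, which is the counterpart of our regime $\beta<\alpha/2$. Yi and You \cite{YY} found the exact minimax constant for $\theta_1$ under absolute squared error, over all distributions and over nearly uniform ones. Near uniformity they also improve on Good--Turing by subtracting a statistic of negligible mean, and they find transitions governed by a bounded normal mean. Their least favourable distributions have a missing mass of order one, so their results do not cover power laws under relative loss.

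\subsection{Organization of the paper}

Section~\ref{sec:est} defines the new estimator and compares its limit law with that of the Good--Turing estimator. Section~\ref{sec:opt} states the minimax results, and Section~\ref{sec:rare} specializes them to the rare-type match problem. The proofs are in Appendix~\ref{sec:proofs}.

\section{Estimation of $\theta_r(P;\X)$ and limit distributions}\label{sec:est}

To treat missing masses and their ratios together, we fix real numbers $c_1,\dots,c_d$, not all zero, and estimate
\[
\Theta=\prod_{r=1}^d\theta_r(P;\X)^{c_r}.
\]
Let $\hat\Theta^{\GT}=\prod_r(\hat\theta_r^{\GT})^{c_r}$. Here and below, such a product is set to $1$ if one of the estimates in it is not positive. Throughout, $\alpha\in(0,1)$ and
\[
\pi_k(\lambda)=\frac{e^{-\lambda}\lambda^k}{k!},\qquad \nu(\dd\lambda)=\alpha\lambda^{-1-\alpha}\dd\lambda,\qquad m_k=\int_0^\infty\pi_k\,\dd\nu=\frac{\alpha\Gamma(k-\alpha)}{k!}\quad(k\geq1).
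\]
The two variances are
\begin{equation}\label{eq:sigma}
\sigma_+^2=\sum_{r}\frac{c_r^2}{m_r}+\sum_{r,k}c_rc_k\binom{r+k}{r}\frac{m_{r+k}}{m_rm_k},\qquad
\sigma_-^2=\sigma_+^2-\sum_{r,k}c_rc_k\frac{u_r(k)}{m_r},
\end{equation}
where
\begin{equation}\label{eq:u}
u_r(k)=\sum_{l=1}^k\sum_{i=1}^r(-1)^l\binom kl\binom{r-1-\alpha}{r-i}\binom{\alpha-l}{i}\zeta(l+i-\alpha).
\end{equation}
Lemma~\ref{lem:proj} shows that $0<\sigma_-<\sigma_+$. For $\Theta=\theta_1$ these are the two expressions in the abstract. For $\Theta=\theta_r$ the same lemma gives $\sigma_+^2-\sigma_-^2=O(r^4)$, so that by Stirling's formula, as $r\to\infty$,
\[
\sigma_-^2\sim\sigma_+^2=\frac{r!}{\alpha\Gamma(r-\alpha)}+\frac{\Gamma(2r-\alpha)}{\alpha\Gamma(r-\alpha)^2}\sim\frac{4^rr^{\alpha+1/2}}{2^{1+\alpha}\alpha\sqrt\pi}.
\]

Our benchmark is the following routine extension of the known central limit theorems for the missing mass; see \cite{Esty,BBO,CZ}.

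\begin{proposition}\label{prop:GT}
For every $\beta>0$, the law of $\sqrt{n^\alpha L_\alpha(P)}\,(\hat\Theta^{\GT}/\Theta-1)$ converges to $\mathcal N(0,\sigma_+^2)$, uniformly over $P\in\Sigma$.
\end{proposition}

To do better we use the rarefaction curve
\[
\hat K(s)=\sum_{k\geq1}M_{n,k}\big\{1-(1-1/s)^k\big\},\qquad s\geq1.
\]
It is the expected number of symbols left when each observation is kept with probability $1/s$. Under a power law $s^\alpha\hat K(s)$ is nearly constant in mean, so its derivatives can serve as control variates. For $n\geq2$ put
\[
J_n=\lceil\log n\rceil,\qquad \hat\alpha=\log_2\frac{\hat K(J_n)}{\hat K(2J_n)},\qquad \mathcal D_{r,a}=\sum_{i=1}^r\binom{r-1-a}{r-i}\frac1{i!}\frac{\dd^i}{\dd s^i},
\]
and define
\begin{equation}\label{eq:star}
\hat\theta_r^*=\binom nr^{-1}\Big\{M_{n,r}+\sum_{s=1}^{J_n}\mathcal D_{r,\hat\alpha}\big[s^{\hat\alpha}\hat K(s)\big]\Big\},\qquad\hat\Theta^*=\prod_r(\hat\theta_r^*)^{c_r}.
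\end{equation}
This estimator does not involve $\alpha$, $\beta$, $C$ or $C'$.

\begin{theorem}\label{thm:star}
For every $\beta>\alpha/2$, the law of $\sqrt{n^\alpha L_\alpha(P)}\,(\hat\Theta^*/\Theta-1)$ converges to $\mathcal N(0,\sigma_-^2)$, uniformly over $P\in\Sigma$.
\end{theorem}

Appendix~\ref{app:star} proves both statements. For $r=1$, formula \eqref{eq:star} reads
\[
n\hat\theta_1^*=\hat\alpha C_{n,1}+\sum_{s=2}^{J_n}s^{\hat\alpha-1}\big\{\hat\alpha\hat K(s)+s\hat K'(s)\big\}.
\]
The first term has the form of the Pitman--Yor estimator, which is known to be a smoothed Good--Turing estimator \cite{FNT}. The idea of smoothing the $M_{n,k}$ goes back to \cite{Good}, and estimators of $\alpha$ based on occupancy counts are studied in \cite{CK}. The terms with $s\geq2$ are what brings the variance down to $\sigma_-^2$.

\section{Optimal estimation of $\theta_r(P;\X)$}\label{sec:opt}

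For $t>0$ consider the minimax risk
\[
\mathcal R_n(t)=\inf_{\hat\Theta}\sup_{P\in\Sigma}\PP_P\Big(\sqrt{n^\alpha L_\alpha(P)}\,\ell(\hat\Theta,\Theta)>t\Big).
\]
Estimators may be randomized; our upper bounds use this freedom only when $\beta=\alpha/2$. Let $G$ be a standard normal variable and $\Psi(x)=\PP(|G|>x)$.

We first describe the Gaussian problem that appears at $\beta=\alpha/2$. The symbols $\EE_\lambda$, $\Var_\lambda$ and $\Cov_\lambda$ refer to a Poisson variable $y$ with mean $\lambda$. Let $\HH$ be the Hilbert space of functions $f(\lambda,y)$, taken modulo functions of $\lambda$ alone, with inner product
\[
\langle f,f'\rangle=\int_0^\infty\Cov_\lambda\big(f(\lambda,y),f'(\lambda,y)\big)\,\nu(\dd\lambda).
\]
Let $\xi$ be the centred Gaussian process on $\HH$ with this covariance. Put $\iota_k(y)=I(y>k)$ and
\[
\eta(\lambda,y)=\sum_{r}\frac{c_r}{m_r}\Big\{I(y=r)-\frac{\lambda^r}{r!}I(y=0)\Big\}.
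\]
The variable $\xi(\eta)$ is the limit of the Good--Turing error. One has to predict it from the sequence
\[
Z_k(h)=\xi(\iota_k)+\mu_k(h),\qquad\mu_k(h)=\int_0^\infty\pi_k(\lambda)h(\lambda)\lambda^{-\alpha}\dd\lambda,\qquad k\geq0,
\]
which is the limit of the normalized counts $C_{n,k+1}$. The unknown function $h$ describes the departure of $\bar F_P$ from a power law. For a real-valued randomized rule $\delta$ and $\tau>0$, set
\[
\rho_t(\delta,h)=\PP\big(|\xi(\eta)-\delta(Z(h))|>t\big),\qquad R_t(\tau)=\inf_\delta\sup_{h\in\mathcal H_\tau}\rho_t(\delta,h),
\]
where $\mathcal H_\tau$ is the set of $h\in C_c[0,\infty)$ such that $|h(\lambda)-h(0)|\leq\tau\lambda^{\alpha/2}$ for all $\lambda$.

\begin{proposition}\label{prop:R}
The function $R_t$ is continuous and nondecreasing on $(0,\infty)$, and $\Psi(t/\sigma_-)<R_t(\tau)<\Psi(t/\sigma_+)$. It tends to $\Psi(t/\sigma_-)$ as $\tau\to0$ and to $\Psi(t/\sigma_+)$ as $\tau\to\infty$.
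\end{proposition}

This is proved in Appendix~\ref{app:R}. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $\beta,C,C'>0$. Suppose that $\Sigma$ contains two distributions that are not relabellings of each other, and put $L^*=\sup_{P\in\Sigma}L_\alpha(P)$, which is finite. Then for every $t>0$,
\[
\lim_{n\to\infty}\mathcal R_n(t)=\begin{cases}\Psi(t/\sigma_+)&\text{if }\beta<\alpha/2,\\[2pt] R_t\big(C'\sqrt{L^*}\big)&\text{if }\beta=\alpha/2,\\[2pt] \Psi(t/\sigma_-)&\text{if }\beta>\alpha/2.\end{cases}
\]
In particular $\hat\Theta^{\GT}$ is asymptotically minimax if and only if $\beta<\alpha/2$, and $\hat\Theta^*$ is asymptotically minimax if $\beta>\alpha/2$.
\end{theorem}

The proof occupies Appendix~\ref{app:main}. The hypothesis on $\Sigma$ sets aside only two cases. The class may be empty, as it is for $\beta>\alpha$ because $\bar F_P$ takes integer values. Or it may consist of the relabellings of one distribution, and then the limit is $\Psi(t/\sigma_-)$ by the next theorem.

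Both constants keep their meaning without any second-order condition. Let $\mathcal U(P,\epsilon)$ be the set of all relabellings of the distributions $\sum_jq_j\delta_{s_j}$ with $|q_j/p_j-1|\leq\epsilon$ for all $j$.

\begin{theorem}\label{thm:local}
Let $\bar F_P$ be regularly varying at zero with index $-\alpha$, let $N=\bar F_P(1/n)$, and let $\epsilon_n\geq0$ tend to zero. For every $t>0$,
\[
\lim_{n\to\infty}\inf_{\hat\Theta}\sup_{Q\in\mathcal U(P,\epsilon_n)}\PP_Q\big(\sqrt N\,\ell(\hat\Theta,\Theta)>t\big)=\begin{cases}\Psi(t/\sigma_-)&\text{if }\epsilon_n\sqrt N\to0,\\ \Psi(t/\sigma_+)&\text{if }\epsilon_n\sqrt N\to\infty.\end{cases}
\]
\end{theorem}

Appendix~\ref{app:local} gives the proof. Taking $\epsilon_n=0$, we see that an estimator that ignores the labels cannot beat $\sigma_-/\sqrt N$ at any single regularly varying distribution. The slowly varying factor is included in this rate.

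One might hope for a single estimator that is asymptotically minimax on both sides of the transition. In fact, attaining the constant on one side forces the loss of the rate on the other.

\begin{proposition}\label{prop:adapt}
Let $0<\beta_0<\alpha/2<\beta_1$ and $\Sigma_i=\Sigma(\alpha,\beta_i,C,C')$, with $\Sigma_1\neq\emptyset$. Suppose that for some $t_0>0$,
\[
\limsup_{n\to\infty}\sup_{P\in\Sigma_1}\PP_P\big(\sqrt{n^\alpha L_\alpha(P)}\,\ell(\hat\Theta_n,\Theta)>t_0\big)\leq\Psi(t_0/\sigma_-).
\]
Then $\sup_{P\in\Sigma_0}\PP_P\big(\sqrt{n^\alpha L_\alpha(P)}\,\ell(\hat\Theta_n,\Theta)>t\big)\to1$ for every $t>0$.
\end{proposition}

We prove this in Appendix~\ref{app:adapt}.

\section{The rare-type match problem}\label{sec:rare}

Suppose that a crime stain and a suspect share a DNA profile that is absent from a reference database $\X$. The likelihood ratio of the prosecution hypothesis to the defence hypothesis is $T=\theta_1/\theta_2$ \cite{Bre,FN}. By \cite[Theorem 5]{FN}, the ratio of Good--Turing estimators has the optimal rate if $\beta<\alpha/2$, $C$ is small and $C'$ is large. The choice $(c_1,c_2)=(1,-1)$ turns this into an exact statement for all parameters.

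\begin{corollary}\label{cor:T}
All the results of Sections~\ref{sec:est} and~\ref{sec:opt} hold for $\Theta=T$, with
\begin{align*}
\sigma_+^2&=\frac{2(3-\alpha)}{\alpha\Gamma(2-\alpha)},\\
\sigma_-^2&=\sigma_+^2-\frac{(1-\alpha)^2\zeta(2-\alpha)-2(1-\alpha)(2-\alpha)\zeta(3-\alpha)+(2-\alpha)(3-\alpha)\zeta(4-\alpha)}{\alpha\Gamma(2-\alpha)}.
\end{align*}
\end{corollary}

The computation is in Appendix~\ref{app:T}. At $\alpha=1/2$ one has $\sigma_-^2/\sigma_+^2\approx0.43$. By Proposition~\ref{prop:adapt}, the estimator $\hat\theta_1^*/\hat\theta_2^*$ that realizes this gain should be used only when the profile frequencies are known to follow a power law closely. When $\beta<\alpha/2$, the ratio of Good--Turing estimators has the best possible limiting worst-case risk.

\appendix
\section{Proofs}\label{sec:proofs}

We write $a\lesssim b$ if $a/b$ is bounded by a constant that depends only on the fixed parameters. If $P\in\Sigma$ and $L=L_\alpha(P)$, letting $x\to1$ shows that $C'\geq1$. Hence, with $N=Ln^\alpha$,
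\begin{equation}\label{eq:env}
|\lambda^\alpha\bar F_P(\lambda/n)-N|\leq C'N(\lambda/n)^\beta,\qquad\bar F_P(\lambda/n)\leq(1+C')N\lambda^{-\alpha}\qquad\text{for all }\lambda>0.
\end{equation}
At $x_0=(2C')^{-1/\beta}$ we have $Lx_0^{-\alpha}/2\leq\bar F_P(x_0)\leq1/x_0$, so $L^*<\infty$.

\subsection{Intermediate results}

\subsubsection{The space $\HH$}

Let $\GG\subset\HH$ consist of the functions of $y$ alone, and put $\Delta g(k)=g(k+1)-g(k)$. We use two expressions for the variance. The first is
\begin{equation}\label{eq:dir}
\|g\|^2=\frac12\sum_{k,l}(g(k)-g(l))^2\int\pi_k\pi_l\,\dd\nu\gtrsim\sum_{k\geq0}\frac{\Delta g(k)^2}{(k+1)^3},
\end{equation}
where the inequality holds because $\int\pi_k\pi_{k+1}\dd\nu\asymp(k+1)^{-3/2-\alpha}$ by Stirling's formula. For the second, let $g$ be bounded, possibly complex, and let $\Pi$ be a standard Poisson process. The isometry for the martingale $v\mapsto\EE[g(\Pi_\lambda)\mid\Pi_v]$ and Jensen's inequality give
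\begin{equation}\label{eq:poinc}
\Var_\lambda g=\int_0^\lambda Q_g(v,\lambda-v)\,\dd v\leq\lambda\EE_\lambda|\Delta g|^2,\quad Q_g(v,w)=\sum_k\pi_k(v)\Big|\sum_l\pi_l(w)\Delta g(k+l)\Big|^2.
\end{equation}

Put $\chi_k(\lambda,y)=I(y=k)/\pi_k(\lambda)$. Let $\VV$ be the linear span of the functions $a(\lambda)(\chi_k-\chi_0)$, where $k\geq1$, $a\in C_c(0,\infty)$ and $\int a\,\dd\nu=0$. For $h\in L^2(\lambda^{-\alpha}\dd\lambda)$ let $\gamma_h=h(\lambda)(y-\lambda)/\alpha$. Then
\begin{equation}\label{eq:gamma}
\|\gamma_h\|^2=\alpha^{-1}\int h^2\lambda^{-\alpha}\dd\lambda,\qquad\langle\iota_k,\gamma_h\rangle=\mu_k(h).
\end{equation}
A bar over an element of $\HH$ denotes its orthogonal projection on $\GG$.

\begin{lemma}\label{lem:H}
(i) $\GG=\VV^\perp$; in particular $\GG$ is closed. (ii) The finitely supported $g$ with $g(0)=0$ are dense in $\GG$. (iii) The $\bar\gamma_h$ with $h\in C_c^1(0,\infty)$ are dense in $\GG$.
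\end{lemma}

\begin{proof}
(i) We have
\begin{equation}\label{eq:V}
\langle a(\chi_k-\chi_0),f\rangle=\int a(\lambda)\{f(\lambda,k)-f(\lambda,0)\}\,\nu(\dd\lambda).
\end{equation}
This vanishes for all the allowed $a$ exactly when $f(\cdot,k)-f(\cdot,0)$ is almost everywhere constant.

(ii) By \eqref{eq:dir} and dominated convergence, the truncations of $g$ at levels $\pm M$ converge to $g$. If $g$ is bounded, then $\|g\iota_K\|^2\leq\sup g^2\sum_{k>K}m_k\to0$.

(iii) For $g\in\GG$, the function $\lambda\mapsto\EE_\lambda g$ is entire, because $\EE_\lambda g^2<\infty$ for arbitrarily large $\lambda$. Moreover $\langle g,\gamma_h\rangle=\int h(\lambda)(\partial_\lambda\EE_\lambda g)\lambda^{-\alpha}\dd\lambda$. If this vanishes for all $h$, then $\EE_\lambda g$ is constant, and hence so is $g$.
\end{proof}

Let $\phi_s(y)=1-(1-1/s)^y$ and
\[
u_r^J=-\sum_{s=1}^J\mathcal D_{r,\alpha}[s^\alpha\phi_s],\qquad\eta^J=\sum_rc_ru_r^J/m_r.
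\]
These functions of $y$ vanish at $0$ and have exponentially decreasing increments. Derivatives in $s$ will be bounded by Cauchy's formula on the disc $D_s=\{z\in\mathbb C:|z-s|\leq s/4\}$. For $s\geq1$ and $z\in D_s$,
\begin{equation}\label{eq:disc}
|1-1/z|^2=1-\frac{2\operatorname{Re}z-1}{|z|^2}\leq1-\frac1{4s},\qquad\operatorname{Re}\frac1z\geq\frac1{4s}.
\end{equation}
Since $\mathcal D_{r,a}$ has no term of order zero, Cauchy's formula always gains a factor $1/s$.

\begin{lemma}\label{lem:proj}
We have $\eta^J\to\bar\eta$ in $\HH$, and $\sum_km_k\eta^J(k)=0$. Moreover $\|\eta\|=\sigma_+$, $\|\eta-\bar\eta\|=\sigma_-$ and $0<\sigma_-<\sigma_+$. If $\Theta=\theta_r$, then $\sigma_+^2-\sigma_-^2=O(r^4)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Since $\EE_\lambda\eta=0$, we have $\|\eta\|^2=\int\EE_\lambda\eta^2\dd\nu=\sigma_+^2$, and
\begin{equation}\label{eq:etag}
\langle\eta,g\rangle=\sum_rc_rg(r)\qquad\text{for bounded $g$ with $g(0)=0$.}
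\end{equation}
By \eqref{eq:poinc} and \eqref{eq:disc}, $\|\phi_z\|^2\lesssim s^{-2}\int\lambda e^{-\lambda/(4s)}\dd\nu\lesssim s^{-1-\alpha}$ on $D_s$. Hence $\|\mathcal D_{r,\alpha}[s^\alpha\phi_s]\|\lesssim s^{(\alpha-3)/2}$. This is summable, so $u_r^J$ converges in $\GG$.

To identify the limit, let $g$ be finitely supported with $g(0)=0$, and put
\[
W(s)=s^\alpha\sum_km_kg(k)(1-1/s)^k.
\]
We have $\EE_\lambda(1-1/s)^y=e^{-\lambda/s}$ and $\int\pi_ke^{-\lambda/s}\dd\nu=m_k(1+1/s)^{\alpha-k}$. Therefore
\[
\langle s^\alpha\phi_s,g\rangle=s^\alpha\sum_km_kg(k)\big\{(1+1/s)^{\alpha-k}-(1-1/s)^k\big\}=W(s+1)-W(s).
\]
The sum over $s$ telescopes, and $\langle u_r^J,g\rangle=\mathcal D_{r,\alpha}W(1)-\mathcal D_{r,\alpha}W(J+1)$. The last term is $O(J^{\alpha-1})$. Since $W(1)=0$, for small $x$,
\[
\sum_km_kg(k)x^k=(1-x)^\alpha W\Big(\frac1{1-x}\Big)=\sum_{i\geq1}\frac{W^{(i)}(1)}{i!}x^i(1-x)^{\alpha-i}.
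\]
Comparing the coefficients of $x^r$ gives $\mathcal D_{r,\alpha}W(1)=m_rg(r)$. Thus $\langle\eta^J,g\rangle\to\langle\eta,g\rangle$, and $\eta^J\to\bar\eta$ by Lemma~\ref{lem:H}(ii).

The expansion $-s^\alpha\phi_s(k)=\sum_{l=1}^k(-1)^l\binom kls^{\alpha-l}$ shows that $u_r^J(k)$ tends to \eqref{eq:u}. By \eqref{eq:etag},
\[
\|\bar\eta\|^2=\lim_J\langle\eta,\eta^J\rangle=\sum_{r,k}c_rc_ku_r(k)/m_r,
\]
which gives $\|\eta-\bar\eta\|=\sigma_-$. We have $\bar\eta\neq0$ by \eqref{eq:etag}, and $\eta\notin\GG$ because $\eta(\lambda,1)-\eta(\lambda,0)$ is not constant. Next, $\sum_km_ks^\alpha\phi_s(k)=s^\alpha\int(1-e^{-\lambda/s})\dd\nu=\Gamma(1-\alpha)$ does not depend on $s$, whence $\sum_km_k\eta^J(k)=0$. Finally, if $\Theta=\theta_r$, then $\|\bar\eta\|^2=\sup_gg(r)^2/\|g\|^2$ over finitely supported $g$ with $g(0)=0$. This is $O(r^4)$ by \eqref{eq:dir} and the Cauchy--Schwarz inequality.
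\end{proof}

\subsubsection{Poisson approximation}

Consider distributions $P_n$ and numbers $N=N_n=n^{\alpha+o(1)}$. Let $\lambda_j$ be $n$ times the $j$-th mass of $P_n$. Call the symbol $j$ \emph{rare} if $\lambda_j\leq\sqrt n$, and \emph{frequent} otherwise. We call $(P_n,N)$ \emph{regular} if the total mass of the rare symbols tends to zero and
\begin{equation}\label{eq:reg}
\frac1N\sum_j\varphi(\lambda_j)\to\int\varphi\,\dd\nu\qquad\text{for all continuous $\varphi$ with }|\varphi(\lambda)|\lesssim\min(\lambda,1).
\end{equation}
This holds in two cases:
\begin{itemize}
\item[(a)] $P_n\in\Sigma$ and $N=n^\alpha L_\alpha(P_n)$;
\item[(b)] $P_n\in\mathcal U(P,\epsilon_n)$ and $N\sim\bar F_P(1/n)$, with $P$ and $\epsilon_n$ as in Theorem~\ref{thm:local}.
\end{itemize}
Indeed, in both cases $\bar F_{P_n}(\lambda/n)/N\to\lambda^{-\alpha}$, and
\[
\frac1N\sum_j\min(\lambda_j,1)=\frac1N\int_0^1\bar F_{P_n}(\lambda/n)\,\dd\lambda\to\frac1{1-\alpha}.
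\]
In case (a) this follows from \eqref{eq:env}. In case (b) it follows from Karamata's theorem \cite{BGT}, which states that $\int_0^x\bar F_P\sim x\bar F_P(x)/(1-\alpha)$ as $x\to0$. So the measures $N^{-1}\sum_j\min(\lambda_j,1)\delta_{\lambda_j}$ converge on $(0,\infty)$ vaguely and in total mass, hence weakly. The rare mass is at most $\int_0^{1/\sqrt n}\bar F_{P_n}\to0$.

Let $Y=(Y_j)$ be independent Poisson variables with means $\lambda_j$, and
\[
\xi_n(f)=N^{-1/2}\sum_j\{f(\lambda_j,Y_j)-\EE f(\lambda_j,Y_j)\}.
\]
Let $\mathcal F$ be the linear span of the bounded functions of $y$, the space $\VV$, the functions $\lambda^rI(y=0)$ with $r\geq1$, and the $\gamma_h$ with $h\in C_c[0,\infty)$. It is dense in $\HH$ by Lemma~\ref{lem:H}.

\begin{lemma}\label{lem:poi}
Let $(P_n,N)$ be regular.
\begin{itemize}
\item[(i)] There is a coupling under which, with probability tending to one, $Y_{n,j}=Y_j$ for all rare $j$ and $\min(Y_{n,j},Y_j)\geq\sqrt n/2$ for all frequent $j$.
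\item[(ii)] On $\mathcal F$, the covariances and finite-dimensional laws of $\xi_n$ converge to those of $\xi$.
\item[(iii)] Under this coupling, $M_{n,r}/N\to m_r$ in probability and
\[
\mathcal E_n:=\sqrt N(\hat\Theta^{\GT}/\Theta-1)=\xi_n(\eta)+o_P(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The total variation distance between the binomial law with parameters $(n,q)$ and the Poisson law with mean $nq$ is at most $q$ \cite{BH}. Apply this to the total count of the rare symbols. Given that total, the rare counts have the same multinomial law in both models. There are at most $\sqrt n$ frequent symbols, and by Chernoff's bound each has a count below $\sqrt n/2$ with probability at most $e^{-\sqrt n/8}$.

(ii) The covariances and centred fourth moments of elements of $\mathcal F$ under $\EE_\lambda$ are continuous and $O(\min(\lambda,1))$. Use \eqref{eq:reg} and Lyapunov's theorem.

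(iii) The sums $M=\sum_jI(Y_j=r)$ and $M'=\sum_j\lambda_j^rI(Y_j=0)/r!$ have the same mean $Nm_r(1+o(1))$, and variances $O(N)$. On the event in (i), $M_{n,r}=M$ and $\hat\theta_r^{\GT}/\theta_r=(1+O(1/n))M/M'$. Hence $\sqrt N\log(\hat\theta_r^{\GT}/\theta_r)=(M-M')/(m_r\sqrt N)+o_P(1)$. Multiply by $c_r$ and sum over $r$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:GT} and Theorem~\ref{thm:star}}\label{app:star}

It suffices to prove convergence along an arbitrary sequence $P_n\in\Sigma$, with $N=n^\alpha L_\alpha(P_n)\asymp n^\alpha$. Proposition~\ref{prop:GT} then follows from Lemmas~\ref{lem:proj} and~\ref{lem:poi}.

For Theorem~\ref{thm:star} write $J=J_n$. By \eqref{eq:disc}, on the event in Lemma~\ref{lem:poi}(i), replacing $Y_{n,j}$ by $Y_j$ changes $\hat K$ by at most $2\sqrt n\,e^{-\sqrt n/(32J)}$ on the discs $D_s$ with $s\leq2J$. This is smaller than every power of $1/n$ and affects none of the expansions below. We therefore take $\hat K(z)=\sum_j\phi_z(Y_j)$, and put
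\[
B(z)=\frac{z^\alpha\hat K(z)}{N\Gamma(1-\alpha)}-1.
\]
For $z\in D_s$ we have $\EE\hat K(z)=z^{-1}\int e^{-\lambda/z}\bar F_{P_n}(\lambda/n)\dd\lambda$, and by \eqref{eq:poinc} and \eqref{eq:disc},
\[
\Var\hat K(z)\lesssim s^{-2}\sum_j\lambda_je^{-\lambda_j/(4s)}\lesssim s^{-2}\int_0^s\bar F_{P_n}(\lambda/n)\,\dd\lambda.
\]
So \eqref{eq:env} yields
\begin{equation}\label{eq:B}
|\EE B(z)|\lesssim(s/n)^\beta,\qquad\Var B(z)\lesssim s^{\alpha-1}/N,\qquad z\in D_s.
\end{equation}
Since $\beta>\alpha/2$ and $J$ is logarithmic,
\[
\hat\alpha-\alpha=\log_2\frac{1+B(J)}{1+B(2J)}=O_P\big(N^{-1/2}J^{(\alpha-1)/2}\big).
\]
The correction in \eqref{eq:star} is $A_r(\hat\alpha)$, where
\[
A_r(a)=N\Gamma(1-\alpha)\sum_{s\leq J}\mathcal D_{r,a}\big[s^{a-\alpha}(1+B(s))\big].
\]
Let $B_s$ be the average of $|B|$ over the boundary of $D_s$, so that $\EE B_s\lesssim1$. For $|a-\alpha|\leq1/\log(2J)$, Cauchy's formula gives
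\[
|A_r'(a)|\lesssim N\sum_{s\leq J}s^{-1}\log(2s)(1+B_s)=O_P(N\log^2J).
\]
Therefore $A_r(\hat\alpha)-A_r(\alpha)=O_P(\sqrt NJ^{(\alpha-1)/2}\log^2J)=o_P(\sqrt N)$.

Now $A_r(\alpha)=-\sum_ju_r^J(Y_j)$. By \eqref{eq:B} and Cauchy's formula, its mean is $O(N(J/n)^\beta)=o(\sqrt N)$, and for each fixed $J_0\leq J$,
\[
\big\{\EE\,\xi_n(u_r^J-u_r^{J_0})^2\big\}^{1/2}\lesssim\sum_{s>J_0}s^{(\alpha-3)/2}.
\]
Since $\hat\theta_r^*/\hat\theta_r^{\GT}=1+A_r(\hat\alpha)/M_{n,r}$, Lemma~\ref{lem:poi}(iii) gives
\[
\sqrt N(\hat\Theta^*/\Theta-1)=\xi_n(\eta-\eta^{J_0})-\xi_n(\eta^J-\eta^{J_0})+o_P(1).
\]
Let $n\to\infty$ and then $J_0\to\infty$. By Lemma~\ref{lem:proj}, the limit law is that of $\xi(\eta-\bar\eta)$, namely $\mathcal N(0,\sigma_-^2)$.\qed

\subsection{Proof of Proposition~\ref{prop:R}}\label{app:R}

Put $w_t(x)=\PP(|x+\sigma_-G|>t)$. This function is even, strictly increasing in $|x|$, and Lipschitz with constant $1/\sigma_-$. The variable $\xi(\eta-\bar\eta)$ is independent of the restriction of $\xi$ to $\GG$. For $h\in L^2(\lambda^{-\alpha}\dd\lambda)$, the Cameron--Martin formula and \eqref{eq:gamma} therefore give
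\begin{equation}\label{eq:CM}
\rho_t(\delta,h)=\EE\big[\Lambda_h\,w_t(X-b_h)\big],
\end{equation}
where $X=\xi(\bar\eta)-\delta(Z(0))$, $b_h=\langle\bar\eta,\bar\gamma_h\rangle$ and $\Lambda_h=\exp\{\xi(\bar\gamma_h)-\|\bar\gamma_h\|^2/2\}$. In particular $\rho_t(\delta,h)\geq w_t(0)=\Psi(t/\sigma_-)$, and $\rho_t(\delta,\cdot)$ is continuous on $L^2(\lambda^{-\alpha}\dd\lambda)$.

Monotonicity of $R_t$ is clear, and continuity follows from Lemma~\ref{lem:transfer}(i) below.

\paragraph{Lower bounds.}
Every $h\in C_c^1[0,\infty)$ belongs to some $\mathcal H_{\tau_0}$. By Lemma~\ref{lem:H}(iii) and scaling, $\mathcal H_\tau$ contains an $h$ with $b_h\neq0$. One of $|X|$ and $|X-b_h|$ is at least $|b_h|/2$. So for every $\delta$,
\[
\rho_t(\delta,0)+\rho_t(\delta,h)\geq2w_t(0)+\{w_t(b_h/2)-w_t(0)\}\,\EE\min(1,\Lambda_h),
\]
and $R_t(\tau)>\Psi(t/\sigma_-)$.

Next fix $h\in C_c^1(0,\infty)\cap\mathcal H_{\tau_0}$ and use the random parameter $uh$, with $u\sim\mathcal N(0,V)$. Observing $Z(uh)$ amounts to observing $\xi(g)+u\langle g,\bar\gamma_h\rangle$ for all $g\in\GG$. Given these observations, $\xi(\bar\eta)+ub_h$ is known and $u$ has variance $V/(1+V\|\bar\gamma_h\|^2)$. So $\xi(\eta)$ is conditionally Gaussian with variance
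\[
\sigma^2=\sigma_-^2+\frac{Vb_h^2}{1+V\|\bar\gamma_h\|^2}.
\]
Hence $R_t(\tau)\geq\Psi(t/\sigma)-\PP(|u|\tau_0>\tau)$. Let $\tau\to\infty$, then $V\to\infty$, and then $\bar\gamma_h\to\bar\eta$. This gives $\lim_{\tau\to\infty}R_t(\tau)\geq\Psi(t/\sigma_+)$.

\paragraph{Upper bounds.}
Take $\delta(Z)=\epsilon\sum_k\Delta\eta^J(k)Z_k$. Since $\mu_k(1)=\sum_{l>k}m_l$, Lemma~\ref{lem:proj} gives $\sum_k\Delta\eta^J(k)\mu_k(1)=0$. For $h\in\mathcal H_\tau$ we have $|\mu_k(h-h(0))|\leq\tau\Gamma(k+1-\alpha/2)/k!\lesssim\tau$. So for fixed $J$ the error is Gaussian, with variance $\|\eta-\epsilon\eta^J\|^2$ and mean $O(\epsilon\tau)$ uniformly over $\mathcal H_\tau$.

Taking $\epsilon=1$, $\tau\to0$ and then $J\to\infty$ gives the limit at zero. For fixed $\tau$, choose $J$ with $\langle\eta,\eta^J\rangle>0$ and take $\epsilon>0$ small. The variance falls below $\sigma_+^2$ by an amount of order $\epsilon$, while the mean changes the risk by $O(\epsilon^2)$. Thus $R_t(\tau)<\Psi(t/\sigma_+)$.\qed

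\begin{lemma}\label{lem:transfer}
Let $\tau>0$.
\begin{itemize}
\item[(i)] For $0<\kappa<1$, $R_t(\tau)\leq R_t(\kappa\tau)+2(\sigma_+/\sigma_-)\sqrt{1-\kappa}$.
\item[(ii)] For all $A,\epsilon>0$ there are an integer $K$ and a rule $\delta^*$ with the following properties. The law of $\delta^*(Z)$ given $Z$ depends only on $(Z_0,\dots,Z_K)$, continuously in total variation. Moreover $\rho_t(\delta^*,h)\leq R_t(\tau)+\epsilon$ for every measurable $h$ such that $|h(\lambda)-h_0|\leq\tau\lambda^{\alpha/2}$ for all $\lambda$ and some constant $|h_0|\leq A$.
\end{itemize}
\end{lemma}

\begin{proof}
We damp the observations and then restore their covariance by adding noise. Fix $0<\kappa<1$. For $0<\omega\leq1$ define a linear map by $S\iota_k=\kappa\omega^k\iota_k$. Then $\Delta(Sg)(k)=\kappa\omega^k\Delta g(k)$, and
\[
Q_{Sg}(v,w)=\kappa^2e^{-(1-\omega^2)v-2(1-\omega)w}Q_g(\omega^2v,\omega w).
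\]
By \eqref{eq:poinc}, $\|g\|^2=\iint Q_g(v,w)\,\alpha(v+w)^{-1-\alpha}\dd v\,\dd w$. A change of variables gives
\[
\|Sg\|^2\leq\kappa^2\omega^{-3}\iint Q_g(v,w)\,\alpha\Big(\frac v{\omega^2}+\frac w\omega\Big)^{-1-\alpha}\dd v\,\dd w\leq\kappa^2\omega^{\alpha-2}\|g\|^2.
\]
So $S$ extends to $\GG$, has norm less than one for $\omega$ near $1$, and converges strongly to $\kappa\,\mathrm{Id}$ as $\omega\to1$.

Let $\xi''$ be an independent copy of $\xi$. Define $\xi'=\xi$ on $\GG^\perp$, and $\xi'(g)=\xi(Sg)+\xi''((\mathrm{Id}-S^*S)^{1/2}g)$ on $\GG$. Then $\xi'$ has the same law as $\xi$. With $W_k=\xi''((\mathrm{Id}-S^*S)^{1/2}\iota_k)$,
\[
Z_k':=\kappa\omega^kZ_k(h)+W_k=\xi'(\iota_k)+\mu_k(\tilde h),\qquad\tilde h(\lambda)=\kappa\omega^{\alpha-1}e^{-(1/\omega-1)\lambda}h(\lambda/\omega).
\]
Given a rule $\delta$, let $\delta'(Z)=\delta(Z')$. We have $\EE(\xi(\bar\eta)-\xi'(\bar\eta))^2=2\langle\bar\eta,\bar\eta-S\bar\eta\rangle$, which tends to $2(1-\kappa)\|\bar\eta\|^2$ as $\omega\to1$. Integrating out $\xi(\eta-\bar\eta)$ and using the Lipschitz bound on $w_t$, we get for $\omega$ near $1$ and all $h$,
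\begin{equation}\label{eq:transfer}
\rho_t(\delta',h)\leq\rho_t(\delta,\tilde h)+2(\sigma_+/\sigma_-)\sqrt{1-\kappa}.
\end{equation}
For $\omega=1$ we have $\tilde h=\kappa h$, and (i) follows.

For (ii), choose $\kappa$ so that the last term in \eqref{eq:transfer} is at most $\epsilon/3$. Choose $\delta$ with risk at most $R_t(\tau)+\epsilon/3$ on $\mathcal H_\tau$. Put $\tilde h_0=\kappa\omega^{\alpha-1}h_0$. Since $1-e^{-x}\leq x^{\alpha/2}$,
\[
|\tilde h(\lambda)-\tilde h_0|\leq\kappa\omega^{\alpha-1}\big\{\tau\omega^{-\alpha/2}+A(1/\omega-1)^{\alpha/2}\big\}\lambda^{\alpha/2}\leq\tau\lambda^{\alpha/2}
\]
for some $\omega<1$ near $1$, which we fix. The function $\tilde h$ lies in $L^2(\lambda^{-\alpha}\dd\lambda)$. Approximating it by elements of $C_c[0,\infty)$, and clipping these to the envelope $\tilde h_0\pm\tau\lambda^{\alpha/2}$, shows that it lies in the closure of $\mathcal H_\tau$. By continuity of $\rho_t(\delta,\cdot)$ we obtain $\rho_t(\delta',h)\leq R_t(\tau)+2\epsilon/3$.

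It remains to truncate. By \eqref{eq:dir}, for finitely supported $(a_k)$,
\[
\Var\sum_ka_kW_k\geq(1-\|S\|^2)\Big\|\sum_ka_k\iota_k\Big\|^2\geq b\sum_k\frac{a_k^2}{(k+1)^3}
\]
for some $b>0$. So $W$ has the law of a sum of two independent Gaussian sequences, one of which has independent coordinates with variances $b(k+1)^{-3}$. Consequently the laws of $\delta'(z)$ and $\delta'(\tilde z)$ differ in total variation by at most a constant times $\sum_k\omega^k(k+1)^{3/2}|z_k-\tilde z_k|$. Also $\EE|Z_k(h)|\lesssim1+A+\tau$, uniformly in $k$ and $h$. Let $\delta^*$ be $\delta'$ applied to $(Z_0,\dots,Z_K,0,0,\dots)$. For large $K$ this changes the risk by at most $\epsilon/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsubsection{Proof of the upper bound}

For $\beta\neq\alpha/2$ use Proposition~\ref{prop:GT} and Theorem~\ref{thm:star}. Let $\beta=\alpha/2$, $\tau=C'\sqrt{L^*}$ and $N=n^\alpha L_\alpha(P)$. Fix $A,\epsilon>0$, and take $\delta^*$ from Lemma~\ref{lem:transfer}(ii) with $3A$ in place of $A$. For $N'>0$ define
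\[
\hat\Theta(N')=\hat\Theta^{\GT}\Big(1-\frac{\delta^*(Z^{(n)})}{\sqrt{N'}}\Big),\qquad Z^{(n)}_k=\frac{C_{n,k+1}-N'\mu_k(1)}{\sqrt{N'}}.
\]

Suppose first that $N'$ is deterministic, with $0\leq\sqrt{N'}-\sqrt N\leq A$, and consider any sequence of such pairs $(P,N')$ with $P\in\Sigma$. Since $\EE\sum_j\iota_k(Y_j)=\int\pi_k(\lambda)\bar F_P(\lambda/n)\dd\lambda$, with probability tending to one we have, for $k\leq K$,
\[
\sqrt{N'/N}\,Z_k^{(n)}=\xi_n(\iota_k)+\mu_k(h_n),\qquad h_n(\lambda)=\frac{\lambda^\alpha\bar F_P(\lambda/n)-N'}{\sqrt N}.
\]
By \eqref{eq:env}, $|h_n(\lambda)-h_{n,0}|\leq\tau\lambda^{\alpha/2}$, where $h_{n,0}=(N-N')/\sqrt N$ lies in $[-3A,0]$ for large $n$. Hence $\rho_t(\delta^*,h_n)\leq R_t(\tau)+\epsilon$.

Pass to a subsequence along which the bounded vector $(\mu_k(h_n))_{k\leq K}$ converges, say to $\mu$. By Lemma~\ref{lem:poi} and the continuity of $\delta^*$, the variable $\sqrt N(\hat\Theta(N')/\Theta-1)$ converges in law to $\xi(\eta)-\delta^*((\xi(\iota_k)+\mu_k)_{k\leq K})$. This limit has no atoms, because $\sigma_->0$. Its modulus exceeds $t$ with probability $\lim_n\rho_t(\delta^*,h_n)$. So the risk of $\hat\Theta(N')$ is at most $R_t(\tau)+\epsilon+o(1)$, uniformly over the pairs $(P,N')$.

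To choose $N'$ from the data we use a randomized form of Le Cam's discretization. Let $\hat N=C_{n,1}/\Gamma(1-\alpha)$. The case $k=0$, $N'=N$ above shows that $\sqrt{\hat N}-\sqrt N=O_P(1)$ uniformly over $\Sigma$. Let $U$ be uniform on $[0,A]$ and independent of the data. Obtain $\sqrt{N'}$ by rounding $\sqrt{\hat N}$ up to the grid $U+A\mathbb Z$. Rounding $\sqrt N$ up gives the same point, except with probability $\EE\min(1,|\sqrt{\hat N}-\sqrt N|/A)$. Given $U$, the rounding of $\sqrt N$ is deterministic, so the previous bound applies to it. Let $n\to\infty$, then $A\to\infty$ and $\epsilon\to0$. This proves $\limsup_n\mathcal R_n(t)\leq R_t(\tau)$.

\subsubsection{Proof of the lower bound}

Fix $P$ with $\bar F_P$ regularly varying of index $-\alpha$, and list its masses in decreasing order. Let $N\sim\bar F_P(1/n)$, with $N=n^\alpha L_\alpha(P)$ when we work in $\Sigma$, and put $\lambda_j=np_j$. For $h\in C_c[0,\infty)$ and large $n$, let
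\[
\lambda_j^h=\lambda_j\Big(1+\frac{h(\lambda_j)}{\alpha\sqrt N}\Big),\qquad z_n=\frac1n\sum_j\lambda_j^h,\qquad P_{n,h}=\sum_j\frac{\lambda_j^h}{nz_n}\delta_{s_j}.
\]
By \eqref{eq:reg}, $z_n=1+O(\sqrt N/n)$. The proof rests on two lemmas.

\begin{lemma}\label{lem:rep}
For any estimators $\hat\Theta_n$ and any subsequence, there are a further subsequence and a rule $\delta$ such that, along it, for all $h\in C_c[0,\infty)$ and $t>0$,
\[
\liminf_n\ \sup_{Q\in\mathcal U(P_{n,h},0)}\PP_Q\big(\sqrt N\,\ell(\hat\Theta_n,\Theta)>t\big)\geq\rho_t(\delta,h).
\]
\end{lemma}

\begin{lemma}\label{lem:class}
Let $\Sigma$ be as in Theorem~\ref{thm:main}. Suppose that $\beta<\alpha/2$ and $\tau>0$, or that $\beta=\alpha/2$ and $0<\tau<C'\sqrt{L^*}$. Then there is $P\in\Sigma$ such that, for each $h\in\mathcal H_\tau$, we have $P_{n,h}\in\Sigma$ for large $n$ and $L_\alpha(P_{n,h})\to L_\alpha(P)$.
\end{lemma}

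Apply Lemma~\ref{lem:rep} to estimators whose maximal risk is $\mathcal R_n(t)+o(1)$, along a subsequence that realizes $\liminf_n\mathcal R_n(t)$. The class $\Sigma$ is invariant under relabelling. Any $P\in\Sigma$ and $h=0$ give $\liminf_n\mathcal R_n(t)\geq\Psi(t/\sigma_-)$, which settles $\beta>\alpha/2$. For $\beta\leq\alpha/2$ take $P$ from Lemma~\ref{lem:class}. Since $\rho_t(\delta,h)$ is continuous in $t$, replacing $N$ by $n^\alpha L_\alpha(P_{n,h})$ has no effect, and we get $\liminf_n\mathcal R_n(t)\geq R_t(\tau)$. Let $\tau\to\infty$ if $\beta<\alpha/2$, and $\tau\uparrow C'\sqrt{L^*}$ if $\beta=\alpha/2$. Proposition~\ref{prop:R} now gives the stated limits. The last sentence of the theorem follows from Propositions~\ref{prop:GT} and~\ref{prop:R} and Theorem~\ref{thm:star}.\qed

\paragraph{Exchanging two counts.}
The key to Lemma~\ref{lem:rep} is that unlabelled data carry asymptotically no information on $\xi_n(v)$ for $v\in\VV$. Let $I_n$ be the set of indices $j\leq n$ that are rare for $P$.

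\begin{lemma}\label{lem:swap}
Let $\psi_n=\psi_n(Y)$ be uniformly bounded, and unchanged when two coordinates of $Y$ with indices in $I_n$ are exchanged. Then for every $v\in\VV$,
\[
\EE\big[\psi_ne^{\ii\xi_n(v)}\big]-e^{-\|v\|^2/2}\,\EE\psi_n\to0.
\]
\end{lemma}

\begin{proof}
Let $\Phi=\psi_ne^{\ii u\xi_n(v)}$ with $u\in[0,1]$. All the error terms below are uniform in $u$. Take a generator $v_0=a(\chi_k-\chi_0)$ of $\VV$, and $b\in C_c(0,\infty)$ with $\int b\,\dd\nu=1$. Write $a_j=a(\lambda_j)$, $b_j=b(\lambda_j)$ and $\chi_{k,j}=\chi_k(\lambda_j,Y_j)$. The indices with $a_j\neq0$ or $b_j\neq0$ are $O(N)$, so they lie in $I_n$ for large $n$. Consider
\[
U_n=N^{-3/2}\sum_{i,j}a_ib_j(\chi_{k,i}\chi_{0,j}-\chi_{0,i}\chi_{k,j}),
\]
in which the terms with $i=j$ vanish. Write each $\chi$ as $1+(\chi-1)$. The centred sums are $O(\sqrt N)$ in $L^2$, while $\sum_ja_j=o(N)$ and $\sum_jb_j\sim N$. Hence $U_n-\xi_n(v_0)\to0$ in $L^1$.

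For $i\neq j$, let $Y^{ij}$ be $Y$ with $(Y_i,Y_j)$ replaced by $(k,0)$. By independence,
\[
\EE[\chi_{k,i}\chi_{0,j}\Phi]=\EE\Phi(Y^{ij}),\qquad\EE[\chi_{0,i}\chi_{k,j}\Phi]=\EE\Phi(Y^{ji}).
\]
Put $f(\lambda)=v(\lambda,k)-v(\lambda,0)$, which is bounded, and $f_j=f(\lambda_j)$. The invariance of $\psi_n$ gives $\Phi(Y^{ji})=\Phi(Y^{ij})\exp\{-\ii u(f_i-f_j)/\sqrt N\}$ for $i,j\in I_n$. Expanding the exponential, we obtain
\[
\EE[U_n\Phi]=\ii u\,\EE\Big[\Phi\,N^{-2}\sum_{i,j}a_ib_j(f_i-f_j)\chi_{k,i}\chi_{0,j}\Big]+O(N^{-1/2}).
\]
The normalized double sum is a difference of two products of averages, each of which converges in $L^2$. Its limit is $\int af\,\dd\nu\int b\,\dd\nu-\int a\,\dd\nu\int bf\,\dd\nu$, which equals $\langle v_0,v\rangle$ by \eqref{eq:V}. Thus
\[
\EE[\xi_n(v_0)\Phi]=\ii u\langle v_0,v\rangle\EE\Phi+o(1).
\]
By linearity this also holds for $v_0=v$. So $F_n(u)=\EE\Phi$ satisfies $F_n'(u)=-u\|v\|^2F_n(u)+o(1)$ uniformly on $[0,1]$. Integrating this equation proves the lemma.
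\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
\emph{Step 1: symmetrization.} Let $\tilde\Theta_n$ be $\hat\Theta_n$ applied after a uniform random permutation of the labels $s_1,\dots,s_n$. Its risk at $P_{n,h}$ is an average of risks of $\hat\Theta_n$ at relabellings of $P_{n,h}$. It is therefore enough to bound the risk of $\tilde\Theta_n$ at $P_{n,h}$.

\emph{Step 2: Poisson counts.} Under $\mathbb Q_h$, let the $Y_j$ be independent Poisson variables with means $\lambda_j^h$. The rare symbols and $\xi_n$ are always defined from $P$. Build a sample of size $n$ as follows. Take $Y_j$ copies of each rare $s_j$, complete them with independent draws from $P$ conditioned on the frequent symbols, and shuffle. If the rare copies number more than $n$, return a constant sample equal to $s_1$. This construction does not depend on $h$.

Under $\mathbb Q_h$, the law of this sample is within $o(1)$ of $P_{n,h}^{\otimes n}$ in total variation. Indeed, $h(\lambda_j)=0$ for frequent $j$ and large $n$, so the two laws agree given the number of rare draws. That number is Poisson with mean $m=\sum_{j\text{ rare}}\lambda_j^h=o(n)$ in one case, and binomial with mean $m/z_n$ in the other. These laws are at distance $O(m/n+\sqrt m\,|z_n-1|)=o(1)$.

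We now work with this sample, and put $\delta_n=\sqrt N(1-\tilde\Theta_n/\hat\Theta^{\GT})$. Then
\begin{equation}\label{eq:err}
\sqrt N(\tilde\Theta_n/\Theta-1)=\mathcal E_n-\delta_n(1+\mathcal E_n/\sqrt N),
\end{equation}
where $\Theta$ and $\mathcal E_n$ refer to $P_{n,h}$. By Step 1, the conditional law of $\delta_n$ given $Y$ is unchanged when two coordinates with indices in $I_n$ are exchanged.

\emph{Step 3: the limit under $\mathbb Q_0$.} Choose a subsequence along which $(\delta_n,(\xi_n(f))_f)$ converges in law, where $\delta_n$ takes values in $[-\infty,\infty]$ and $f$ runs through a countable dense subset of $\mathcal F$. By Lemma~\ref{lem:poi}(ii), the convergence extends to all $f\in\mathcal F$. Call the limit $(\delta_\infty,\xi)$.

Apply Lemma~\ref{lem:swap} with $\psi_n=\EE[\varphi(\delta_n)\mid Y]e^{\ii\xi_n(g)}$, where $\varphi$ is continuous on $[-\infty,\infty]$ and $g\in\GG$ is bounded. For all $v\in\VV$ this gives
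\[
\EE\big[\varphi(\delta_\infty)e^{\ii\xi(g)}e^{\ii\xi(v)}\big]=\EE\big[\varphi(\delta_\infty)e^{\ii\xi(g)}\big]\,\EE e^{\ii\xi(v)}.
\]
By Lemma~\ref{lem:H}, $\xi|_{\GG^\perp}$ is thus independent of $(\delta_\infty,\xi|_\GG)$, and $\xi|_\GG$ is determined by $Z(0)$. So the conditional law of $\delta_\infty$ given $\xi$ depends only on $Z(0)$. It defines a randomized rule $\delta$.

\emph{Step 4: the limit under $\mathbb Q_h$.} A Taylor expansion and \eqref{eq:reg} show that, under $\mathbb Q_0$,
\[
\log\frac{\dd\mathbb Q_h}{\dd\mathbb Q_0}=\sum_j\Big\{Y_j\log\frac{\lambda_j^h}{\lambda_j}-\lambda_j^h+\lambda_j\Big\}=\xi_n(\gamma_h)-\frac12\|\gamma_h\|^2+o_P(1).
\]
By Le Cam's third lemma \cite[Theorem 6.6]{vdV}, the limit law of $(\delta_n,\xi_n(\eta))$ under $\mathbb Q_h$ is obtained by weighting the limit under $\mathbb Q_0$ with $\exp\{\xi(\gamma_h)-\|\gamma_h\|^2/2\}$. By the Cameron--Martin formula and \eqref{eq:gamma}, it is the law of
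\[
\big(\delta(Z(h)),\ \xi(\eta)+\langle\eta,\gamma_h\rangle\big).
\]
Since $\sqrt N(z_n-1)\to0$, the proof of Lemma~\ref{lem:poi}(iii) gives $\mathcal E_n=N^{-1/2}\sum_j\eta(\lambda_j^h,Y_j)+o_P(1)$ under $\mathbb Q_h$. The difference between this sum and $\xi_n(\eta)=N^{-1/2}\sum_j\eta(\lambda_j,Y_j)$ has variance $O(1/N)$. Its mean tends to
\[
\alpha^{-1}\int\lambda h(\lambda)\,\EE_\lambda[\partial_\lambda\eta]\,\nu(\dd\lambda)=-\langle\eta,\gamma_h\rangle,
\]
where the equality follows by differentiating $\EE_\lambda\eta=0$. Hence \eqref{eq:err} converges in law, in $[-\infty,\infty]$, to $\xi(\eta)-\delta(Z(h))$. The portmanteau theorem gives the claim. Infinite values of $\delta$ can finally be replaced by $0$, which does not increase $\rho_t(\delta,h)$.
\end{proof}

\paragraph{The geometry of the class.}
Let $\beta\leq\alpha$. Call a positive sequence $(p_j)$ \emph{$(L,C')$-admissible} if for all $j$,
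\begin{equation}\label{eq:box}
j\leq L\big(p_j^{-\alpha}+C'p_j^{\beta-\alpha}\big)\qquad\text{and}\qquad1\leq(j-1)p_j^\alpha/L+C'p_j^\beta.
\end{equation}
The first condition is an upper bound on $p_j$ and the second is a lower bound, so the admissible sequences form a product of intervals. Together the conditions read
\[
d_j:=\max\big\{jp_j^\alpha/L-1,\ 1-(j-1)p_j^\alpha/L\big\}\leq C'p_j^\beta.
\]
If $p$ is $(L,C')$-admissible, then $\kappa p$ is $(\kappa^\alpha L,\kappa^{-\beta}C')$-admissible, with the same $d_j$.

The decreasing masses of any $P\in\Sigma$ are $(L_\alpha(P),C')$-admissible, because $\bar F_P(p_j)\leq j-1$ and $\bar F_P(p_j-)\geq j$. Conversely, suppose that the masses of $P$, in any order, are $(L,C')$-admissible with $L\geq C$. Then $p_j>x$ implies $j\leq Lx^{-\alpha}(1+C'x^\beta)$, and $j-1<Lx^{-\alpha}(1-C'x^\beta)$ implies $p_j>x$. Counting the indices shows that $P\in\Sigma$ and $L_\alpha(P)=L$.

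Call $P\in\Sigma$ \emph{central} if its decreasing masses satisfy $\sup_jd_j/p_j^\beta<C'$ and $d_j=o(p_j^{\alpha/2})$, with $L=L_\alpha(P)$.

\begin{proof}[Proof of Lemma~\ref{lem:class}]
\emph{Step 1: creating slack.} Take two distinct decreasing mass sequences $p^0,p^1$ from $\Sigma$, with constants $L_0\leq L_1$ and with $L_1$ as close to $L^*$ as we wish. We may assume $L_0<L_1$. Indeed, if $L_0=L_1$, then $\min(p^0,p^1)$ is admissible and has sum less than one. Normalizing it gives an element of $\Sigma$ with a larger constant, which we use in place of $p^1$.

Let $L\in(L_0,L_1)$ and $\kappa>1$. Put $p^+=(L/L_0)^{1/\alpha}p^0$ and $p^-=\min(p^+,\kappa p^1)$, and let
\[
C''=C'\max\{(L_0/L)^{\beta/\alpha},\kappa^{-\beta}\}<C'.
\]
The sequence $p^+$ is $(L,C'')$-admissible and has sum greater than one. The sequence $\kappa p^1$ satisfies the second condition in \eqref{eq:box} for $(L,C'')$, so $p^-$ is also $(L,C'')$-admissible. As $p_j^+/p_j^1\to(L/L_1)^{1/\alpha}<1$, the sum of $p^-$ is less than one for $\kappa$ near $1$. A convex combination of $p^-$ and $p^+$ is therefore an $(L,C'')$-admissible probability sequence $p$.

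\emph{Step 2: a central distribution.} Decrease $p_1$ slightly, so that $p$ stays admissible with some constant less than $C'$. Replace $p_j$ by $(L/j)^{1/\alpha}$ for $j>j_0$. For these indices $d_j=1/j=p_j^\alpha/L$. Since $\beta<\alpha$, for large $j_0$ the sequence remains admissible, and its sum is less than one. Normalizing it gives a central $P$ with $L_\alpha(P)>L>C$. If $\beta=\alpha/2$, we choose $L$ so close to $L^*$ that $\tau<C'\sqrt L$.

\emph{Step 3: perturbing a central distribution.} Now write $L=L_\alpha(P)$, and let $\tilde p_j$ be the masses of $P_{n,h}$. Put
\begin{equation}\label{eq:Ltilde}
\tilde L=Lz_n^{-\alpha}\Big(1+\frac{h(0)}{\alpha\sqrt N}\Big)^\alpha.
\end{equation}
Then $\tilde L\to L$, and $\tilde p_j/p_j\to1$ uniformly in $j$. Also $\tilde p_j^\alpha/\tilde L=(1+e_j)p_j^\alpha/L$, where, uniformly in $j$,
\[
|e_j|\leq(1+o(1))\frac{|h(\lambda_j)-h(0)|}{\sqrt N}\leq(1+o(1))\frac{\tau}{\sqrt L}\,p_j^{\alpha/2}.
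\]
The numbers $\tilde d_j$ of the pair $(\tilde p,\tilde L)$ satisfy $\tilde d_j\leq d_j+(jp_j^\alpha/L)|e_j|$. Here $jp_j^\alpha/L\to1$ and $d_j=o(p_j^{\alpha/2})$. By the assumption on $\beta$ and $\tau$, there is $j_1$ such that $\tilde d_j\leq C'\tilde p_j^\beta$ for all $j>j_1$ and all large $n$. For $j\leq j_1$ the same holds for large $n$ by continuity, because $d_j<C'p_j^\beta$. Finally $\tilde L\geq C$ for large $n$, since $L>C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}\label{app:local}

Suppose that $\epsilon_n\sqrt N\to\infty$. Then each $P_{n,h}$ belongs to $\mathcal U(P,\epsilon_n)$ for large $n$. Lemma~\ref{lem:rep} and Proposition~\ref{prop:R} give the lower bound $\Psi(t/\sigma_+)$. By Lemma~\ref{lem:poi}, $\hat\Theta^{\GT}$ attains it.

Suppose that $\epsilon_n\sqrt N\to0$. Lemma~\ref{lem:rep} with $h=0$ gives the lower bound $\Psi(t/\sigma_-)$. For the upper bound take a finitely supported $g$ with $g(0)=0$, and the estimator
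\[
\hat\Theta^{\GT}\Big(1-\frac1N\Big\{\sum_kg(k)M_{n,k}-\sum_j\EE_{np_j}g\Big\}\Big).
\]
Uniformly over $\mathcal U(P,\epsilon_n)$ we have $\sum_j|\EE_{nq_j}g-\EE_{np_j}g|=O(\epsilon_nN)=o(\sqrt N)$. By Lemma~\ref{lem:poi}, the normalized error converges uniformly in law to $\xi(\eta-g)$. Let $g\to\bar\eta$.\qed

\subsection{Proof of Proposition~\ref{prop:adapt}}\label{app:adapt}

Any $P\in\Sigma_1$ is central in $\Sigma_0$, because $d_j\leq C'p_j^{\beta_1}\leq C'p_1^{\beta_1-\beta_0}p_j^{\beta_0}$. Let $h\in C_c^1[0,\infty)$ with $h(0)>0$. Then $\tilde L>L\geq C$ in \eqref{eq:Ltilde} for large $n$, since $z_n-1=o(N^{-1/2})$. So Step 3 of the proof of Lemma~\ref{lem:class} shows that $P_{n,h}\in\Sigma_0$ for large $n$.

Apply Lemma~\ref{lem:rep} along an arbitrary subsequence. The hypothesis gives $\rho_{t_0}(\delta,0)\leq w_{t_0}(0)$. This forces $X=0$ almost surely in \eqref{eq:CM}, and hence $\rho_t(\delta,h)=w_t(b_h)$ for all $t$. By Lemma~\ref{lem:H}(iii), we can arrange $b_h\neq0$ by adding to $h$ an element of $C_c^1(0,\infty)$. Multiplying $h$ by a large positive number then makes $w_t(b_h)$ arbitrarily close to one.\qed

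\subsection{Proof of Corollary~\ref{cor:T}}\label{app:T}

Use $m_{k+1}=m_k(k-\alpha)/(k+1)$ in \eqref{eq:sigma}. This gives
\[
m_1\sigma_+^2=1+\frac2{1-\alpha}+(1-\alpha)-2(2-\alpha)+\frac{(2-\alpha)(3-\alpha)}{1-\alpha}=\frac{2(3-\alpha)}{1-\alpha}.
\]
With $\zeta_i=\zeta(i-\alpha)$, formula \eqref{eq:u} gives
\begin{gather*}
u_1(1)=(1-\alpha)\zeta_2,\qquad u_1(2)=\frac{2u_2(1)}{1-\alpha}=2(1-\alpha)\zeta_2-(2-\alpha)\zeta_3,\\
u_2(2)=2(1-\alpha)^2\zeta_2-2(1-\alpha)(2-\alpha)\zeta_3+\tfrac12(2-\alpha)(3-\alpha)\zeta_4.
\end{gather*}
Substitute these values in $m_1(\sigma_+^2-\sigma_-^2)=u_1(1)-2u_1(2)+2u_2(2)/(1-\alpha)$, and use $(1-\alpha)m_1=\alpha\Gamma(2-\alpha)$.\qed

\end{document}
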